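# Tropical bases of spinor varieties have degree $n^{\Theta(n^2)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rincón proved that the quadratic Wick relations form a tropical basis of the spinor variety $\mathbb S_n$ for $n\le5$ but not for $n\ge7$. We determine how large a degree is needed: the least degree of a tropical basis of $\mathbb S_n$ is $n^{\Theta(n^2)}$, in every characteristic. For the Grassmannian $\mathrm{Gr}(k,k+\ell)$, with $k\le\ell$ and $k$ larger than an absolute constant, it is $k^{\Theta(k\ell)}$. We also show that no set of quadrics is a tropical basis of $\mathbb S_6$.

## 1. Introduction

Let $K$ be an algebraically closed field of any characteristic. The *spinor variety* $\mathbb S_n$ is the projective closure of the set of vectors of principal Pfaffians of alternating $n\times n$ matrices. Its coordinates $x_S$ are indexed by the even subsets of $[n]$.

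Let $X\subseteq\mathbb P(K^E)$ be an irreducible variety with homogeneous ideal $I$. A vector $w\in(\mathbb R\cup\{\infty\})^E$ assigns the weight $\sum_{u_S>0}u_Sw_S$ to the monomial $x^u$. A polynomial $f\in I$ is a *witness* for $w$ if the least weight of its monomials is finite and attained exactly once. The tropical variety $\operatorname{Trop}X$ consists of the vectors with no witness.

Let $P_d(X)$ be the set of vectors with no witness of degree at most $d$, and put
$$D(X)=\min\{d: P_d(X)=\operatorname{Trop}X\}.$$
Polynomials of bounded degree have only finitely many possible supports, so $D(X)$ is the least degree of a tropical basis.

Allowing Puiseux series as coefficients, as in [Ri], does not change $D(X)$. Indeed, if $\sum_\gamma t^\gamma f_\gamma$ has a unique tropically lowest term, with coefficient of valuation $\gamma$, then $f_\gamma$ is a witness.

### Previous results

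- Rincón [Ri, Theorem 4.5] proved in characteristic $0$ that the Wick relations are a tropical basis for $n\le5$ and are not for $n\ge7$. He conjectured that they are one for $n=6$.
- Noble and Williams [NW] recently found two even $\Delta$-matroids on six elements that are not representable over any field. It follows that the conjecture is false. Their result does not address other quadrics in the ideal.
- For Grassmannians, the Plücker relations are a tropical basis of $\mathrm{Gr}(2,n)$, but not of $\mathrm{Gr}(3,7)$ in characteristic $0$ [SS].
- Joswig and Schröter [JS] gave a general upper bound on the degree of a tropical basis. It is doubly exponential in the dimension, and yields $2^{2^{O(n^2)}}$ for $\mathbb S_n$ and $2^{2^{O(k\ell)}}$ for $\mathrm{Gr}(k,k+\ell)$.

We know of no earlier lower bound on the degree that tends to infinity, for either family.

### New results

**Theorem 1.** There are absolute constants $c>0$ and $n_0$ such that, for all $n\ge n_0$,
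$$n^{cn^2}\le D(\mathbb S_n)\le n^{n(n-1)/2}.$$
Moreover, there is a tropical Wick vector, finite on all even sets, that lies outside $\operatorname{Trop}\mathbb S_n$ and has no witness of degree less than $n^{cn^2}$.

**Theorem 2.** There are absolute constants $c>0$ and $k_0$ such that, for all $\ell\ge k\ge k_0$,
$$k^{ck\ell}\le D(\mathrm{Gr}(k,k+\ell))\le(2k)^{k\ell}.$$
Moreover, there is a matroid of rank $k$ on $k+\ell$ elements, not representable over any field, all of whose final polynomials over $K$ have degree at least $k^{ck\ell}$.

Final polynomials [BS] are recalled at the end of Section 2.

**Theorem 3.** For every $n\ge6$, no set of quadrics is a tropical basis of $\mathbb S_n$, even if only vectors with finite coordinates are considered.

Together with Rincón's theorem, this shows that in characteristic $0$ a quadratic tropical basis exists exactly when $n\le5$. We do not determine $D(\mathbb S_6)$ or the best constant $c$.

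### Method

The main work is the lower bound. We construct a matrix over a polynomial ring in $\varepsilon$ whose vanishing minors force one minor to be an enormous power of another. Iterated powers are the classical source of large Nullstellensatz degrees (see [Br]), and encoding equations by minors goes back to von Staudt and Mnëv [Mn].

There are two further difficulties here. First, none of the exponentially many other minors may reveal an intermediate power. We arrange this by masking, an idea from cryptography [ISW]. Second, order $n^2$ operations $u\mapsto u^q$, with $q$ of polynomial size in $n$, must fit into an $n\times n$ matrix. For this we use codes with disjoint recovery sets (see [FVY]) and adapt a construction of Alon, Moitra and Sudakov [AMS].

## 2. Two general facts

### The upper bound

The following proof uses a projection, in the spirit of [HT].

**Proposition 4.** For every irreducible $X\subseteq\mathbb P(K^E)$ we have $D(X)\le|E|\deg X$.

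*Proof.* Let $g$ be a witness for $w$, and let $E_0$ index the variables in its lowest monomial. We find a homogeneous witness whose lowest monomial is $(\prod_{S\in E_0}x_S)^j$, with $j\le\deg X$.

We may replace the infinite coordinates of $w$ by a large real number. Then $g$ remains a witness, and a witness of the required form remains one when those coordinates are raised back to $\infty$. We may further assume $w\in\mathbb Z^E$, since only the signs of finitely many integer linear forms in $w$ matter.

Put $\mathcal S=K[x]/I$, $\mathcal O=K[t]_{(t)}$ and $y_S=t^{-w_S}x_S$. Let
$$R=\mathcal O[y_S:S\in E]\subseteq\mathcal S\otimes_KK(t).$$
This is a graded domain, with $\deg t=0$. Each $R_i$ is a free $\mathcal O$-module of rank $\dim_K\mathcal S_i$, so $R/tR$ has the same Hilbert function as $\mathcal S$.

Let $m=\dim X$. Choose linear forms $l_0,\dots,l_m$ in the $y_S$ over which $R/tR$ is finite. By Nakayama's lemma in each degree, $R$ is finite over $B=\mathcal O[l_0,\dots,l_m]$. After inverting $t$, we see that the $l_i$ are algebraically independent over $K(t)$ and that $R$ has rank $\deg X$ over $B$. In particular, $B$ is integrally closed and $tB$ is prime.

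The relation $g=0$ shows that a power of $\mu=\prod_{S\in E_0}y_S$ lies in $tR$. Hence $\mu$ is integral over the ideal $tB$, and the non-leading coefficients of its minimal polynomial over $\operatorname{Frac}B$ lie in $\sqrt{tB}=tB$ [AM, 5.14 and 5.15]. Thus $\mu^j\in tR$ for some $j\le\deg X$.

Write $\mu^j=y^u$. Taking homogeneous parts and clearing a denominator with constant term $1$ gives
$$y^u=t\,h(t,y),$$
where $h$ is a polynomial over $K$, homogeneous in $y$ of degree $j|E_0|$. Substitute $y_S=t^{-w_S}x_S$ and take the coefficient of $t^{-w\cdot u}$ in $\mathcal S[t^{\pm1}]$. This expresses $x^u$, modulo $I$, as a combination of monomials of the same degree and strictly larger weight. The difference is the required witness. ∎

The variety $\mathbb S_n$ is parametrized by polynomials of degree at most $n/2$ in $\binom n2$ variables. For $n\ge2$, Bézout's theorem therefore gives
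$$D(\mathbb S_n)\le2^{n-1}(n/2)^{\binom n2}\le n^{\binom n2}.$$
Similarly, $D(\mathrm{Gr}(k,k+\ell))\le2^{k+\ell}k^{k\ell}\le(2k)^{k\ell}$ for $2\le k\le\ell$. These are the upper bounds in Theorems 1 and 2.

### Removing infinite coordinates

**Proposition 5.** Let $X$ be a spinor variety or a Grassmannian. If $P_d(X)\setminus\operatorname{Trop}X$ is nonempty, then it contains a vector with all coordinates finite.

*Proof.* Take $w$ in this set with as few infinite coordinates as possible, and suppose it has one. It also has a finite coordinate, because it has a witness. So there are $S_0\in E$ and $i\ne j$ such that $w_{S_0}=\infty$ and $w_{S_0\triangle\{i,j\}}<\infty$.

Write $S'=S\triangle\{i,j\}$, and let $E_1=\{S\in E:S\cap\{i,j\}=S_0\cap\{i,j\}\}$. A root subgroup of the spin group, or of the general linear group, acts by
$$x_S\mapsto x_S\pm s\,x_{S'}\quad(S\in E_1),\qquad x_S\mapsto x_S\quad(S\notin E_1).\tag{1}$$
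On the exterior algebra this is the operator $1+s\theta_i\theta_j$, where $\theta_i$ is exterior multiplication or contraction by the $i$th basis vector; see [Ch]. It preserves $X$, so (1) maps $I$ into $I[s]$.

Define $w^\tau_S=\min(w_S,\tau+w_{S'})$ for $S\in E_1$, and $w^\tau_S=w_S$ otherwise. For large $\tau$, a fixed witness for $w$ is also a witness for $w^\tau$. Since $w^\tau$ has fewer infinite coordinates than $w$, it must have a witness $f$ of degree at most $d$.

Give the variables $x$ the weights $w$, and give $s$ the weight $\tau$. For large $\tau$, whenever $w^\tau_S$ is finite, the image of $x_S$ under (1) has a unique lowest term, of weight $w^\tau_S$. So the image of $f$ has a unique lowest monomial, say $s^bx^u$. The coefficient of $s^b$ in this image is a witness for $w$ of degree at most $d$, a contradiction. ∎

### Supports

For $M\subseteq E$, let $w_M$ be $0$ on $M$ and $\infty$ elsewhere. Up to a scalar, a witness for $w_M$ is an element of $I$ of the form
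$$x^u+g,\qquad\operatorname{supp}u\subseteq M,\quad g\in(x_S:S\notin M).\tag{2}$$
By the Nullstellensatz, one exists exactly when no point of $X$ has support $M$. When $M$ is the set of bases of a matroid, these are its *final polynomials*.

## 3. Proof of Theorem 3

We use the $\Delta$-matroid $D_1$ of [NW]. Let $\Pi_1=\{1,2\}$, $\Pi_2=\{3,4\}$ and $\Pi_3=\{5,6\}$. Let $M$ consist of all even subsets of $[6]$ except the nonempty unions of the $\Pi_i$. Let $F_i\subset M$ consist of the four sets that contain $\Pi_i$ and one element of each other pair. The families $F_1,F_2,F_3$ are disjoint.

Choose vectors $u_{ij}\in(K^*)^2$ for $i\ne j$. Form the alternating matrix with zero diagonal blocks and with block $u_{ij}u_{ji}^{\mathsf T}$ in position $\Pi_i\times\Pi_j$ for $i<j$. Let $U_i$ be the $2\times2$ matrix with columns $u_{ij}$, $j\ne i$, and put $d_i=\det U_i$. Then:

- the Pfaffians on $\Pi_i$ and on $\Pi_i\cup\Pi_j$ vanish;
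- the Pfaffians on the sets of $M$ of size at most two are nonzero;
- the Pfaffians on the sets of $F_i$ are nonzero multiples of $d_i$;
- the full Pfaffian is $\pm d_1d_2d_3$.

The last statement holds because the matrix equals $UJU^{\mathsf T}$, where $U=\operatorname{diag}(U_1,U_2,U_3)$ and $J$ is the signed matrix of a perfect matching.

A point with support $M$ would come from a matrix of this form with all $d_i\ne0$ and with full Pfaffian zero. This is impossible, as observed in [NW]. So $w_M\notin\operatorname{Trop}\mathbb S_6$.

However, for each $i$ we can make $d_i$ zero and the other two determinants nonzero. This gives a point with support $M\setminus F_i$. In a witness (2) of degree at most two, the monomial $x^u$ would avoid some $F_i$. The witness would then be nonzero at the corresponding point, a contradiction. Hence $w_M\in P_2(\mathbb S_6)$.

For $n>6$, use the same $M$ and pad the matrices with zeros. Proposition 5 completes the proof. ∎

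## 4. Reduction of the lower bounds to a matrix

**Proposition 6.** There are absolute constants $c>0$ and $k_0$ with the following property. For $\ell\ge k\ge k_0$ there are a field $\Omega\supseteq K$, an integer $\Delta\ge k^{ck\ell}$, and a $k\times\ell$ matrix $A$ over $\Omega[\varepsilon]$ with two distinguished *test minors*, such that:

1. The first test minor equals $\varepsilon$ and the second equals $\varepsilon^\Delta$.
2. Every other minor is zero or has nonzero constant term.
3. Let $M$ index the nonzero minors of $A$, including the empty minor but excluding the second test minor. No matrix over any field has its nonzero minors indexed exactly by $M$.

*Proof of Theorems 1 and 2, assuming Proposition 6.* The Plücker coordinates of $[\mathrm{Id}\mid A]$ are the minors of $A$, up to sign. The principal Pfaffians of
$$\begin{pmatrix}0&A\\-A^{\mathsf T}&0\end{pmatrix}$$
are the minors of $A$, up to sign, together with zeros. So for $X=\mathrm{Gr}(k,k+\ell)$ or $X=\mathbb S_{k+\ell}$, we obtain a zero of $I$ with coordinates in $\Omega[\varepsilon]$, and we may regard $M$ as a subset of $E$.

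A point of $X$ with support $M$ would lie in the standard affine chart. In the spinor case, its matrix would have the block form above. By property 3 there is no such point, so $w_M\notin\operatorname{Trop}X$.

Evaluate any witness (2) at our zero of $I$. The value of $g$ is divisible by $\varepsilon^\Delta$. By properties 1 and 2, the order of vanishing of $x^u$ at $\varepsilon=0$ is the exponent of the first test minor in $x^u$. Hence $\deg x^u\ge\Delta$.

Thus $w_M\in P_{\Delta-1}(X)\setminus\operatorname{Trop}X$. We may assume $\Delta>2$. In the Grassmannian case, $w_M$ then satisfies the tropical Plücker relations, so $M$ is the set of bases of a matroid. This proves Theorem 2.

For Theorem 1, take $k=\lfloor n/2\rfloor$ and $\ell=\lceil n/2\rceil$, decrease $c$, and apply Proposition 5. ∎

The rest of the paper proves Proposition 6.

## 5. A system of equations that hides its input

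A *formula* is an expression built from variables and the constant $1$ by addition, multiplication and negation. Its *size* is its number of symbols. It is *read-once* if no variable occurs twice.

Fix a prime $q$, and put $Q=q^{q^3}$. We construct a system of read-once equations in $\Theta(q^3)$ variables that computes $u\mapsto u^Q$ in $q^3$ steps. The steps are indexed by $0\le\nu<q^3$.

### Variables

The variables are partitioned into the following *blocks*. Here $i\in\mathbb Z/(q^2+1)$ and $0\le j\le q$. An integer used in place of $i$ is read modulo $q^2+1$.

- $\mathsf C$ contains the variables $c_i$, $f_{i,j}$ and $\tilde a_{i,j}$.
- $\mathsf A$ contains the $a_{i,j}$, and $\mathsf B$ contains the $b_{i,j}$.
- For $0\le m<q$, the block $\mathsf Y_m$ contains $y_\nu,p_\nu,z_\nu$ for $mq^2\le\nu<(m+1)q^2$. Identify these $q^2$ indices with the points of a copy of the plane $\mathbb F_q^2$. The block also contains a variable $\sigma_\Lambda$ for each of the $q^2$ non-vertical lines $\Lambda$ of this plane.
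- $\mathsf G_m=\{g_m\}$ for $1\le m<q$.
- $\mathsf P_h=\{s_h,t_h\}$ and $\mathsf P'_h=\{s'_h,t'_h\}$ for $1\le h\le5$.

We call the ten variables $s_h,s'_h$ *shares*.

Define a graph on the blocks. Start with the cycle
$$\mathsf C,\ \mathsf P_1,\dots,\mathsf P_5,\ \mathsf Y_0,\mathsf G_1,\mathsf Y_1,\dots,\mathsf G_{q-1},\mathsf Y_{q-1},\ \mathsf P'_5,\dots,\mathsf P'_1,\ \mathsf C.$$
Then join each of $\mathsf A$ and $\mathsf B$ to $\mathsf C$ and to every $\mathsf Y_m$. A *view* is the union of two adjacent blocks. The graph has no triangles, so:

**(V)** If every two variables of a set lie in a common view, then the whole set lies in one view.

### Equations

Let $\Lambda_1,\dots,\Lambda_q$ be the non-vertical lines through $\nu$, and define the formulas
$$\lambda_{\nu,j}=\sigma_{\Lambda_j}-\sum_{\mu\in\Lambda_j\setminus\{\nu\}}y_\mu\qquad(1\le j\le q).$$
For fixed $\nu$, these involve pairwise disjoint sets of variables. Hence
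$$H_\nu(a)=a_{\nu,0}+\lambda_{\nu,1}\bigl(a_{\nu,1}+\lambda_{\nu,2}(\cdots+\lambda_{\nu,q}\,a_{\nu,q})\bigr)$$
is read-once. Define $H_\nu(b)$ in the same way. The equations are as follows.

**(E1)** $f_{i,0}=1$, and $f_{i,j+1}=-c_if_{i,j}$ for $j<q$. Also $a_{i,j}=\tilde a_{i,j}$, and
$$\tilde a_{i,0}+b_{i,0}=f_{i,q}+c_{i+1},\qquad\tilde a_{i,j}+b_{i,j}=\binom qj f_{i,q-j}\quad(j\ge1).$$

**(E2)** $\sigma_\Lambda=\sum_{\nu\in\Lambda}y_\nu$.

**(E3)** $p_\nu=H_\nu(a)$ and $z_\nu=p_\nu+H_\nu(b)$.

**(E4)** $y_{\nu+1}=z_\nu$ when these lie in the same block. Also $g_m=z_{mq^2-1}$ and $y_{mq^2}=g_m$.

**(E5)** $t_1=c_0+s_1$, then $t_h=t_{h-1}+s_h$ for $h\ge2$, and $y_0=t_5$.

**(E6)** $t'_1=c_{q^3}+s'_1$, then $t'_h=t'_{h-1}+s'_h$ for $h\ge2$, and $z_{q^3-1}=t'_5$.

Each equation has the form $\varphi=0$, where $\varphi$ is read-once and its variables lie in one view. Using binary expansions, the binomial coefficients are formulas of size $O(q)$. So there are $O(q^3)$ equations, each of size $O(q^2)$.

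Put $u=\sum_hs_h$ and $u'=\sum_hs'_h$. For $0\le\nu\le q^3$, put $\eta_\nu=c_\nu+u^{q^\nu}$.

**Lemma 7.** Over any commutative ring, every solution satisfies $y_\nu=\eta_\nu$, $z_\nu=\eta_{\nu+1}$ and $u'=u^Q$. Conversely, any values of the shares, the $c_i$ and the $a_{i,j}$ satisfying $u'=u^Q$ extend uniquely to a solution.

*Proof.* The equations (E1) say that $f_{i,j}=(-c_i)^j$, that $\tilde a=a$, and that
$$\sum_j(a_{i,j}+b_{i,j})T^j=(T-c_i)^q+c_{i+1}.\tag{3}$$
By (E2), each $\lambda_{\nu,j}$ equals $y_\nu$. So (E3) is equivalent to
$$p_\nu=\sum_ja_{\nu,j}y_\nu^j,\qquad z_\nu-c_{\nu+1}=(y_\nu-c_\nu)^q.$$
By (E5), $y_0=\eta_0$. Induction using (E4) gives $y_\nu=\eta_\nu$ and $z_\nu=\eta_{\nu+1}$. All variables are now determined. The only remaining condition is the last equation of (E6), which says $u'=u^Q$. ∎

### A chain of solutions

Let $N\ge1$. For $0\le\alpha\le N$, take indeterminates $s_{\alpha,1},\dots,s_{\alpha,4}$. Let $F$ be the field they all generate over $K$, and put
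$$s_{\alpha,5}=\varepsilon^{Q^\alpha}-s_{\alpha,1}-\dots-s_{\alpha,4}.$$
For $1\le\alpha\le N$, Lemma 7 gives a solution with
$$s_h=s_{\alpha-1,h},\qquad s'_h=s_{\alpha,h},$$
in which the $c_i$ and $a_{i,j}$ are new indeterminates, different for each $\alpha$. Let $v^{(\alpha)}$ denote the value of the variable $v$ in this solution. These values lie in $\Omega_0[\varepsilon]$, where $\Omega_0$ is the field generated over $F$ by the new indeterminates.

Call a set $Z\subseteq\Omega_0[\varepsilon]$ *blind* if setting $\varepsilon=0$ is injective on the algebra $K[Z]$. If the constant terms of a family $\Theta$ are algebraically independent over $K$, then every subset of $K[\Theta]$ is blind.

**Lemma 8.**

(a) For any choice of views $V_1,\dots,V_N$, the set $\{v^{(\alpha)}:1\le\alpha\le N,\ v\in V_\alpha\}$ is blind.

(b) For fixed $h$, the set $\{s_{\alpha,h}:0\le\alpha\le N\}$ is blind.

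*Proof.* If we choose at most four of the five elements $s_{\alpha,h}$ for each $\alpha$, then their constant terms are algebraically independent over $K$. This proves (b).

For (a), first fix $\alpha$ and omit it from the notation. The values in each view are integer polynomials in the family $\Theta$ and the shares listed below. In the last two rows, $\nu$ ranges over $mq^2\le\nu\le(m+1)q^2$.

| View | $\Theta$ | Shares |
|---|---|---|
| $\mathsf C$ and any neighbour | all $c_i$ and $a_{i,j}$ | $s_1,s'_1$ |
| $\mathsf P_h\cup\mathsf P_{h+1}$ | $t_h$ | $s_h,s_{h+1}$ |
| $\mathsf P'_h\cup\mathsf P'_{h+1}$ | $t'_h$ | $s'_h,s'_{h+1}$ |
| $\mathsf Y_m$ and a neighbour other than $\mathsf B$ | the $\eta_\nu$ and all $a_{i,j}$ | $s_5,s'_5$ |
| $\mathsf Y_m\cup\mathsf B$ | the $\eta_\nu$ and all $b_{i,j}$ | none |

For the fourth row, use $p_\nu=\sum_ja_{\nu,j}\eta_\nu^j$, together with $g_m=\eta_{mq^2}$, $t_5=\eta_0$ and $t'_5=\eta_{q^3}$. For the fifth row, use $p_\nu=\eta_{\nu+1}-\sum_jb_{\nu,j}\eta_\nu^j$.

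In every row, the constant terms of $\Theta$ are algebraically independent over $F$. Indeed, the constant term of $t_h$ or $t'_h$ is some $c_i$ plus an element of $F$. The constant terms of $q^2+1$ consecutive $\eta_\nu$ are the distinct indeterminates $c_i$. Finally, by (3), each $b_{i,j}$ is $-a_{i,j}$ plus a polynomial in the $c$'s.

Different values of $\alpha$ use disjoint sets of indeterminates over $F$. So the constant terms of all the families $\Theta$, taken together, are algebraically independent over $F$.

For each $\alpha$, the elements $s_{\alpha,h}$ are shares only in solutions $\alpha$ and $\alpha+1$, and each of the two views needs at most two of them. So at most four are needed. The constant terms of all the needed shares therefore lie in $F$ and are algebraically independent over $K$. Combining the two independence statements proves (a). ∎

## 6. Construction of the matrix

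### Formulas as determinants

We use a form of Valiant's construction [Va].

**Lemma 9.** Let $\varphi$ be a read-once formula of size $s$ with variable set $U_\varphi$. There is a square matrix $B_\varphi$ with determinant $\pm\varphi$, whose rows and columns are indexed by $U_\varphi\sqcup W_\varphi$ with $|W_\varphi|=O(s)$, such that the $U_\varphi\times U_\varphi$ block is the diagonal matrix of the variables and all other entries are $0$ or $1$.

*Proof.* We build an acyclic digraph with a source, a sink and labelled edges. The weight of an edge is minus its label, and the weight of a path is the product of its edge weights.

Represent the constant $1$ by a path with labels $1,1$, and a variable $v$ by a path with labels $1,v,1,1$. Represent sums by parallel composition, products by series composition, and negation by appending an edge labelled $1$. No multiple edges arise, and the total weight of the paths from source to sink is $\varphi$.

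Let $G$ be the matrix of labels. Then $\det(\mathrm{Id}+G)=1$, and the source–sink entry of $(\mathrm{Id}+G)^{-1}=\sum_j(-G)^j$ is $\varphi$. By Cramer's rule, deleting the sink's row and the source's column from $\mathrm{Id}+G$ leaves a matrix of determinant $\pm\varphi$.

Give the name $v$ to the row and the column containing $v$. The tail of a variable edge has no other outgoing edge and is not the head of a variable edge. So the $U_\varphi\times U_\varphi$ block is diagonal. ∎

### Packing many copies

The next lemma adapts the code-based construction of induced matchings in [AMS].

**Lemma 10.** Let $r=2^d$ with $d\ge1$, and let $L\ge1$ be an integer. There exist:

- an abelian group $\Gamma$ of order $r$;
- sets $\mathcal R$ and $\mathcal C$, of sizes $r^{25}$ and $Lr^{25}$, whose elements are coloured by $\Gamma$;
- $N\ge Lr^{49}/2$ *cells* $\alpha$, each with a shift $\delta_\alpha\in\Gamma$ and maps $\rho_\alpha:\Gamma\to\mathcal R$ and $\chi_\alpha:\Gamma\to\mathcal C$;

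with the following properties.

**(P1)** The element $\rho_\alpha(v)$ has colour $v$, and $\chi_\alpha(v)$ has colour $v+\delta_\alpha$.

**(P2)** The pair $(\rho_\alpha(v),\chi_\alpha(v'))$ determines $v$ and $v'$. If $v=v'$, it also determines $\alpha$.

*Proof.* There is a $d$-dimensional linear code $\Gamma\subseteq\mathbb F_2^{6d}$ with minimum distance greater than $3d/2$. To see this, note that a Hamming ball of radius $3d/2$ has at most $2^{6dH(1/4)}<2^{5d}$ elements, where $H$ is the binary entropy. So we may choose $d$ generators greedily, each at distance greater than $3d/2$ from the span of the previous ones.

Let $\Sigma=[16]^{6d}$, so that $|\Sigma|=r^{24}$. Put $\mathcal R=\Sigma\times\Gamma$ and $\mathcal C=\Sigma\times\Gamma\times[L]$, coloured by the second coordinate.

A cell is a tuple $\alpha=(\mathbf a,\mathbf b,\delta,\kappa)\in\Sigma^2\times\Gamma\times[L]$ such that the words $\mathbf a,\mathbf b$ agree in at most $3d/4$ places. Two random words agree in $3d/8$ places on average. By Markov's inequality, there are at least $Lr^{49}/2$ cells.

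Let $\mathbf a^v,\mathbf b^v$ be the words obtained by exchanging the letters of $\mathbf a$ and $\mathbf b$ on the support of $v$. Define
$$\delta_\alpha=\delta,\qquad\rho_\alpha(v)=(\mathbf a^v,v),\qquad\chi_\alpha(v)=(\mathbf b^v,v+\delta,\kappa).$$
Then (P1) holds.

The words $\mathbf a^v$ and $\mathbf b^{v'}$ agree exactly on the union of $\operatorname{supp}(v+v')$ and the set where $\mathbf a$ and $\mathbf b$ agree. So $v+v'$ is the unique codeword within distance $3d/4$ of the indicator vector of their agreement set. The colour of $\rho_\alpha(v)$ gives $v$, and hence $v'$. If $v=v'$, we recover $\mathbf a,\mathbf b$ by exchanging the letters back, and we read off $\delta$ and $\kappa$. ∎

### The entries

Let $r$ be the least power of two that is at least the number of variables in Section 5. Then $q^3\le r\le C_0q^3$ for an absolute constant $C_0$. Apply Lemma 10, and identify the variables with distinct elements of $\Gamma$. Number the cells $1,\dots,N$, and take the chain of solutions from Section 5.

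The matrix $A$ has *main rows* $\mathcal R$, *main columns* $\mathcal C$, and the further rows and columns introduced below.

**Main entries.** For each cell $\alpha$ and variable $v$, put $v^{(\alpha)}$ in position $(\rho_\alpha(v),\chi_\alpha(v))$. For distinct variables $v,v'$ in a common view, put $0$ in position $(\rho_\alpha(v),\chi_\alpha(v'))$. By (P2), these assignments are consistent. Also by (P2), the position $(\rho_\alpha(v),\chi_\alpha(v'))$ is left unassigned whenever the variables $v,v'$ lie in no common view.

**Auxiliary rows and columns.** For each equation $\varphi=0$, add rows $(\varphi,i,\delta)$ and columns $(\varphi,j)$, where $i,j\in W_\varphi$ and $\delta\in\Gamma$. Put $B_\varphi[i,j]$ at their intersection. For each $v\in U_\varphi$:

- in column $(\varphi,j)$, put $B_\varphi[v,j]$ in every main row of colour $v$;
- in row $(\varphi,i,\delta)$, put $B_\varphi[i,v]$ in every main column of colour $v+\delta$.

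All these entries are $0$ or $1$. By (P1), the submatrix with rows and columns
$$\rho_\alpha(U_\varphi)\cup\{(\varphi,i,\delta_\alpha):i\in W_\varphi\},\qquad\chi_\alpha(U_\varphi)\cup\{(\varphi,j):j\in W_\varphi\}\tag{4}$$
is $B_\varphi$ evaluated at solution $\alpha$. Its determinant is therefore zero.

**Relay columns.** Fix $h\in\{1,\dots,5\}$. Form a multigraph on the main rows with an edge joining $\rho_\alpha(s'_h)$ to $\rho_{\alpha+1}(s_h)$ for each $1\le\alpha<N$. It is bipartite by (P1). Its degrees are at most $|\mathcal C|$, because cells with the same $\rho_\alpha(v)$ have different $\chi_\alpha(v)$ by (P2).

By König's edge-colouring theorem, the edges split into $|\mathcal C|$ matchings. Add one *relay column of type $h$* for each matching. For each edge $\alpha$ of the matching, put $s_{\alpha,h}$ in this column in both rows of the edge.

**Test rows and columns.** Add a test row and two test columns, one for $v=c_0$ and one for $v=t_5$. In the column for $v$, put $v^{(1)}$ in the test row and in row $\rho_1(v)$. Add a second test row and two more test columns in the same way, using cell $N$ and the variables $c_{q^3}$ and $t'_5$.

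**Reference row and column.** Add one row and one column, both indexed by $0$ and consisting entirely of ones.

**Free entries.** Fill all remaining positions with distinct new indeterminates, which we call *free*. Let $\Omega$ be the field they generate over $\Omega_0$.

Each test row, together with row $0$, column $0$ and its two test columns, gives a *test rectangle*
$$\begin{pmatrix}1&1&1\\1&c&c+\varepsilon^b\end{pmatrix},\tag{5}$$
where $c$ is an indeterminate. Here $b=1$ for the first test row, and $b=\Delta:=Q^N$ for the second. The *test minors* are the minors formed by the last two columns of (5). This gives property 1 of Proposition 6.

## 7. Proof of Proposition 6

### Property 2

We use the following theorem of Hartfiel and Loewy [HL]; see also [Mu, §4.2].

> Suppose each entry of an $m\times m$ matrix is either an element of a field or an indeterminate over that field, and no indeterminate occurs twice. If the matrix is singular, then it has a submatrix $\mathcal I\times\mathcal J$ that contains no indeterminates and has rank less than $|\mathcal I|+|\mathcal J|-m$.

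**Lemma 11.** If a submatrix $\mathcal I\times\mathcal J$ of $A$ has no free entries, then its set of entries is blind or it is contained in a test rectangle.

*Proof.* By construction, every non-free entry in a main row of colour $v$ is $0$, $1$, or $v^{(\alpha)}$ for some $\alpha$. There are three cases.

*Case 1: $\mathcal J$ contains a relay column, of type $h$.* Then $\mathcal I$ can contain only row $0$ and main rows of colour $s_h$ or $s'_h$. The entries are blind by Lemma 8(b).

*Case 2: $\mathcal J$ contains a test column $j$, belonging to the variable $v$.* Let $i$ be its test row, and let $j'$ be the other test column of that row. Then $\mathcal I\subseteq\{0,i,\rho\}$ for one main row $\rho$ of colour $v$.

Suppose $i\in\mathcal I$ and $j'\in\mathcal J$. Then $\mathcal J\subseteq\{0,j,j'\}$. Also $\rho\notin\mathcal I$, since position $(\rho,j')$ is free. So the submatrix lies in a test rectangle.

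Otherwise, every entry is $0$, $1$, or a value of the single variable $v$. The entries are blind by Lemma 8(a).

*Case 3: $\mathcal J$ contains no relay column and no test column.* Entries other than $0$ and $1$ then occur only in positions $(\rho_\alpha(v),\chi_\alpha(v))$. Fix $\alpha$, and suppose these positions lie in the submatrix for two variables $v,v'$. Then so does $(\rho_\alpha(v),\chi_\alpha(v'))$. This position is therefore not free, so $v$ and $v'$ lie in a common view.

By (V), the variables of cell $\alpha$ that occur in the submatrix all lie in one view. The entries are blind by Lemma 8(a). ∎

Write $\bar A$ for $A$ with $\varepsilon=0$. Let $B$ be an $m\times m$ submatrix of $A$ whose determinant has constant term zero. The theorem of Hartfiel and Loewy, applied over $\Omega_0$, gives a submatrix $\mathcal I\times\mathcal J$ of $B$ with no free entries such that
$$\operatorname{rank}\bar A[\mathcal I,\mathcal J]<|\mathcal I|+|\mathcal J|-m.\tag{6}$$

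Suppose first that $A[\mathcal I,\mathcal J]$, as a matrix over $\Omega(\varepsilon)$, has the same rank as $\bar A[\mathcal I,\mathcal J]$. Then
$$\operatorname{rank}B\le\operatorname{rank}A[\mathcal I,\mathcal J]+(m-|\mathcal I|)+(m-|\mathcal J|)<m,$$
so $\det B=0$.

If the two ranks differ, the entries of $A[\mathcal I,\mathcal J]$ are not blind. By Lemma 11, this submatrix lies in a test rectangle. The only submatrix of (5) whose rank drops at $\varepsilon=0$ is the one giving the test minor. For it, (6) reads $1<4-m$. Hence $m=2$, and $\det B$ is the test minor itself. This proves property 2.

### Property 3

Suppose $A'$ is a matrix over a field whose nonzero minors are indexed by $M$. Its reference row and column have no zero entries, so after scaling rows and columns we may assume that they consist of ones.

Every minor that vanishes for $A$ vanishes for $A'$. In particular, zero entries remain zero. Two equal entries in the same row or column of $A$ remain equal in $A'$, by the $2\times2$ minor they form with the reference row or column. As a special case, entries equal to $1$ remain equal to $1$.

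It follows that each submatrix (4) of $A'$ is $B_\varphi$, evaluated at the entries in positions $(\rho_\alpha(v),\chi_\alpha(v))$. Its determinant is zero. So for each $\alpha$, these entries solve the system of Section 5.

Let $u_\alpha$ and $u'_\alpha$ be the two sums of shares in this solution. Lemma 7 gives $u'_\alpha=u_\alpha^Q$, and the relay columns give $u_{\alpha+1}=u'_\alpha$. Hence $u'_N=u_1^\Delta$.

The two test minors of $A'$ are $u_1$ and $u'_N$. By the definition of $M$, the first is nonzero and the second is zero. This contradiction proves property 3.

### Size

We have $\sum_\varphi|W_\varphi|=O(q^5)=O(r^2)$. So $A$ has $r^{25}+O(r^3)$ rows and $6Lr^{25}+O(r^2)$ columns. For large $q$, these numbers are at most $2r^{25}$ and $7Lr^{25}$.

Given $\ell\ge k\ge k_0$, let $q$ be the largest prime with $7(C_0q^3)^{25}\le k$. By Bertrand's postulate, $q^{75}\ge c_1k$ for an absolute constant $c_1>0$. Put
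$$L=\left\lfloor\frac{\ell}{7r^{25}}\right\rfloor\ge\frac{\ell}{14r^{25}}.$$
Then $A$ has at most $k$ rows and at most $\ell$ columns. Pad it with zero rows and columns to size $k\times\ell$. This preserves properties 1–3.

Finally,
$$\log\Delta=Nq^3\log q\ \ge\ \frac{\ell}{28}\,r^{24}q^3\log q\ \ge\ \frac{\ell}{28}\,q^{75}\log q\ \ge\ c\,k\ell\log k$$
for an absolute constant $c>0$, provided $k_0$ is large enough. This proves Proposition 6, and with it Theorems 1 and 2. ∎
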